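\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dv}{div}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bx}{\boldsymbol{x}}
\newcommand{\Bo}{\boldsymbol{\omega}}
\newcommand{\OR}{\mathscr{O}_R}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Liouville theorem for helical flows]
{An elementary proof of the Liouville theorem for steady helically
symmetric Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Wang and Xie proved that bounded smooth helically symmetric
solutions of the steady Navier--Stokes system in $\R^3$ are constant.
We give a short proof which uses only integration by parts and the
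Cauchy--Schwarz inequality. Its key point is an explicit divergence
free test field, whose correction term is controlled, together with
its gradient, by the velocity alone. A variant of the argument shows
that boundedness can be relaxed to sublinear growth, which is optimal.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A Liouville-type theorem says that an equation has only the obvious
solutions in a given class, the model being that of bounded entire
harmonic functions. This note deals with such a theorem for the steady
Navier--Stokes system
\begin{equation}\label{NS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla P=0,\qquad \dv\Bu=0
\qquad\text{in }\R^3,
\end{equation}
with velocity $\Bu$ and pressure $P$.

Two classes of solutions have received most attention. The first,
which goes back to Leray \cite{Leray}, consists of the solutions with
finite Dirichlet integral. In the plane they are constant by the work
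of Gilbarg and Weinberger \cite{GW}; for the three-dimensional problem
see \cite[Section X.9]{Galdi}. The second consists of the bounded
solutions. Koch, Nadirashvili, Seregin and \v{S}ver\'ak \cite{KNSS}
showed that these are constant if they are planar, or axisymmetric
without swirl. For flows periodic in one direction, Lei, Ren and Zhang
\cite{LRZ} treated the axisymmetric case with $ru^\theta$ bounded.
Bang, Gui, Wang and Xie \cite{BGWX} then proved, among other things,
that a bounded periodic steady flow is constant once its swirl or
radial velocity is axisymmetric.

We consider flows invariant under a screw motion. Let $(r,\theta,z)$ be
cylindrical coordinates, and write
$\Bu=u^r\Be_r+u^\theta\Be_\theta+u^z\Be_z$. Fix a pitch $\kappa\neq0$.
Let $R_\rho$ be the rotation $(r,\theta,z)\mapsto(r,\theta-\rho,z)$,
and put $S_\rho\Bx=R_\rho\Bx+\kappa\rho\,\Be_z$. The field $\Bu$ is
called \emph{helically symmetric} if
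\begin{equation}\label{helical}
\Bu(S_\rho\Bx)=R_\rho\Bu(\Bx)
\qquad\text{for all }\Bx\in\R^3,\ \rho\in\R .
\end{equation}
For the global regularity of time-dependent flows with this symmetry
see \cite{MTL}, and for the existence of steady ones see \cite{KLW}.

Our aim is a simple proof of the following theorem of Han, Wang and Xie
\cite[Theorem 1.1]{HWX}. Their results on slabs with Navier boundary
conditions are not considered here.

\begin{theorem}\label{th:bounded}
Every bounded smooth helically symmetric solution $\Bu$ of \eqref{NS}
is a constant vector of the form $(0,0,c)$.
\end{theorem}

With some more work, the method gives a stronger statement, which we
have not found in the literature.

\begin{theorem}\label{th:sublinear}
The conclusion of Theorem \ref{th:bounded} remains true if boundedness
is replaced by
\begin{equation}\label{sublinear}
\lim_{r\to\infty}r^{-1}\sup_{\theta,z}|\Bu(r,\theta,z)|=0 .
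\end{equation}
\end{theorem}

The growth condition is optimal, since the rigid rotation
$\Bu=r\Be_\theta$, $P=r^2/2$ is a helically symmetric solution for
every pitch.

Let us describe the idea of the proof. The argument of \cite{HWX},
which builds on \cite{BGWX} and was carried over to
magnetohydrodynamics in \cite{Han}, tests the equation with
$\varphi\Bu$, where $\varphi=\varphi(r)$ is a cut-off function. The
pressure term is estimated through the Bogovskii map on meridional
rectangles and the momentum equations in cylindrical coordinates. This
leads to a differential inequality of Saint-Venant type, in the spirit
of \cite{LS}. It is used first to settle the case of finite Dirichlet
integral, and then to show that otherwise this integral grows
exponentially, which regularity theory for the Stokes system excludes.
We test instead with
\[
\Bw=\varphi\Bu-\varphi'V\Be_z,\qquad
V=\int_0^z u^r(r,\theta,s)\,ds .
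\]
This field is divergence free, so the pressure drops out. Moreover,
helical symmetry expresses all first derivatives of $V$ without any
derivative of $\Bu$. Every error term is therefore \emph{linear} in
$\nabla\Bu$, and the Cauchy--Schwarz inequality ends the proof. No
Bogovskii map, regularity estimate, Poincar\'e inequality or
differential inequality is needed for Theorem \ref{th:bounded}.

Several ingredients come from earlier work. That $u^r$ has zero mean
over a period was observed in \cite{HWX}, and the periodicity of the
pressure is \cite[Lemma 5.1]{BGWX}; we prove both below. Cutting off a
solenoidal field by means of a stream function is a classical device
(see \cite{Galdi}), and stream functions appear in the Saint-Venant
estimates of Horgan and Wheeler \cite{HW}. The function $rV$ is
essentially the usual stream function of a helical flow (compare
\cite{ET}), and the boundedness of its axisymmetric counterpart $V$ for
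periodic flows was exploited in \cite{LRZ}. Our contribution is to
combine these in the test field $\Bw$, and to use the bound on
$\nabla V$.

Section \ref{Sec2} contains the notation and two short lemmas. Theorem
\ref{th:bounded} is proved in Section \ref{Sec3}. Section \ref{Sec4},
on which the earlier sections do not depend, is devoted to Theorem
\ref{th:sublinear}.

\section{Preliminaries}\label{Sec2}

Throughout, $(\Bu,P)$ is a smooth solution of \eqref{NS} satisfying
\eqref{helical}. Taking $\rho=\pm2\pi$ shows that $\Bu$ is periodic in
$z$ with period $L=2\pi|\kappa|$. Since $R_\rho$ carries the
cylindrical frame at $\Bx$ to the one at $S_\rho\Bx$, each cylindrical
component $f$ of $\Bu$ satisfies
$f(r,\theta-\rho,z+\kappa\rho)=f(r,\theta,z)$. Hence
\begin{equation}\label{hid}
\partial_\theta f=\kappa\,\partial_z f
\qquad\text{for }f=u^r,\ u^\theta,\ u^z .
\end{equation}

For $R\geq1$, set
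\[
\Omega=\R^2\times(0,L),\qquad \Omega_R=\Omega\cap\{r<R\},\qquad
\OR=\Omega\cap\{R\leq r\leq 2R\}.
\]
The letter $C$ denotes constants independent of $R$. Fix a smooth
function $\eta:[0,\infty)\to[0,1]$ with $\eta=1$ on $[0,1]$ and
$\eta=0$ on $[2,\infty)$, and let $\varphi_R(r)=\eta(r/R)^4$. The
derivatives of $\varphi_R$ vanish unless $R\le r\le 2R$, and the fourth
power ensures that
\begin{equation}\label{cutoff}
|\varphi_R'|+|\varphi_R''|\leq CR^{-1}\sqrt{\varphi_R}.
\end{equation}

The first lemma is the place where the symmetry is used.

\begin{lemma}\label{le:V}
For $r>0$, let $V(r,\theta,z)=\int_0^z u^r(r,\theta,s)\,ds$, and write
$[f]=f(r,\theta,z)-f(r,\theta,0)$. Then $V$ is $L$-periodic in $z$, and
\begin{equation}\label{dV}
\partial_zV=u^r,\qquad \partial_\theta V=\kappa[u^r],\qquad
\partial_r(rV)=-[\kappa u^\theta+ru^z].
\end{equation}
If $\Bu$ is bounded, then $V$ and $\nabla V$ are bounded in
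$\{r\geq1\}$.
\end{lemma}

\begin{proof}
The first identity is clear. By \eqref{hid} and $\dv\Bu=0$,
\[
\partial_\theta u^r=\kappa\,\partial_zu^r,\qquad
\partial_r(ru^r)=-\partial_\theta u^\theta-r\partial_zu^z
=-\partial_z(\kappa u^\theta+ru^z),
\]
and integration in $z$ gives the other two. At $z=L$ the brackets
vanish, so $rV(r,\theta,L)$ does not depend on $r$. It tends to $0$ as
$r\to0$, hence $\int_0^Lu^r\,dz=0$ and $V$ is periodic. In particular
$|V|\leq L\|\Bu\|_{L^\infty}$, and then \eqref{dV} bounds
$\partial_rV$, $r^{-1}\partial_\theta V$ and $\partial_zV$ for
$r\geq1$.
\end{proof}

\begin{lemma}\label{le:P}
There is a constant $\gamma$ such that $P-\gamma z$ is $L$-periodic in
$z$. If $\Bu$ is bounded, then $\gamma=0$.
\end{lemma}

\begin{proof}
By \eqref{NS}, $\nabla P$ is periodic, so $P(\Bx+L\Be_z)-P(\Bx)$ is a
constant, which we call $\gamma L$. Multiply
$\partial_zP=\Delta u^z-\dv(u^z\Bu)$ by $\varphi_R$ and integrate over
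$\Omega$ to get
\[
\gamma\int_\Omega\varphi_R\,d\Bx
=\int_{\OR}u^z\,(\Delta\varphi_R+\Bu\cdot\nabla\varphi_R)\,d\Bx .
\]
If $\Bu$ is bounded, the right side is $O(R)$, whereas
$\int_\Omega\varphi_R\,d\Bx\geq\pi LR^2$. Thus $\gamma=0$.
\end{proof}

\section{Bounded Helically Symmetric Flows}\label{Sec3}

\begin{proof}[Proof of Theorem \ref{th:bounded}]
\emph{Step 1. Set up.} With $\Bo=\nabla\times\Bu$ and
$Q=P+\frac12|\Bu|^2$, the momentum equation reads
\begin{equation}\label{Lamb}
-\Delta\Bu+\Bo\times\Bu+\nabla Q=0,
\end{equation}
and $Q$ is periodic in $z$ by Lemma \ref{le:P}. Define
\[
\psi=\varphi_R'V,\qquad \Bw=\varphi_R\Bu-\psi\,\Be_z .
\]
The field $\Bw$ is smooth, because $\psi=0$ near the axis. It vanishes
for $r\geq2R$, and by Lemma \ref{le:V} it is periodic in $z$ and
satisfies
\[
\dv\Bw=\varphi_R'u^r-\varphi_R'\partial_zV=0 .
\]
Multiply \eqref{Lamb} by $\Bw$ and integrate by parts over $\Omega$.
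The boundary terms cancel by periodicity, the term with $Q$ vanishes,
and $(\Bo\times\Bu)\cdot\Bu=0$. What remains is
\begin{equation}\label{identity}
\int_\Omega\varphi_R|\nabla\Bu|^2\,d\Bx
=\int_{\OR}\Big(\nabla\psi\cdot\nabla u^z
+\psi\,(\Bo\times\Bu)\cdot\Be_z
-\varphi_R'\,\Bu\cdot\partial_r\Bu\Big)\,d\Bx .
\end{equation}

\emph{Step 2. Saint-Venant type estimate.} Lemma \ref{le:V} and
\eqref{cutoff} give $|\psi|+|\nabla\psi|\leq CR^{-1}\sqrt{\varphi_R}$.
As $\Bu$ is bounded, the integrand on the right of \eqref{identity} is
at most $CR^{-1}\sqrt{\varphi_R}\,|\nabla\Bu|$. Since
$|\OR|=3\pi LR^2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{SV}
\int_\Omega\varphi_R|\nabla\Bu|^2\,d\Bx
\leq C\Big(\int_{\OR}\varphi_R|\nabla\Bu|^2\,d\Bx\Big)^{1/2}.
\end{equation}
The integral on the right does not exceed the one on the left, so the
latter is at most $C^2$ for every $R$. Hence
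$\nabla\Bu\in L^2(\Omega)$. But then the right side of \eqref{SV} tends
to zero as $R\to\infty$, and so $\nabla\Bu\equiv0$. By \eqref{helical},
the constant vector $\Bu$ is fixed by every $R_\rho$, that is,
$\Bu=(0,0,c)$.
\end{proof}

\section{Helically Symmetric Flows with Sublinear Growth}\label{Sec4}

For unbounded flows we subtract the vertical average of the velocity
and apply the same construction to the remainder. Write
$\overline f=L^{-1}\int_0^Lf\,dz$. We use the one-dimensional
Poincar\'e inequality
$\overline{f^2}\leq L^2\,\overline{(\partial_zf)^2}$, valid when
$\overline f=0$.

\begin{proof}[Proof of Theorem \ref{th:sublinear}]
Put $M_R=1+\sup_{r\leq2R}|\Bu|$. By \eqref{sublinear}, $M_R=o(R)$, and
we take $R$ so large that $M_R\leq R$.

\emph{Step 1. The mean flow.} By \eqref{hid}, the vertical averages of
$u^r,u^\theta,u^z$ and of their products depend only on $r$, and
$\overline{u^r}=0$ by Lemma \ref{le:V}. Thus
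\[
\overline{\Bu}=a(r)\Be_\theta+b(r)\Be_z ,
\]
and $\Bv=\Bu-\overline{\Bu}$ is smooth and divergence free, with
$\overline{\Bv}=0$ and $v^r=u^r$. The swirl and axial components of
\eqref{NS} are
\begin{align*}
\dv(ru^\theta\Bu)+\partial_\theta P
&=r(\Delta-r^{-2})u^\theta+2r^{-1}\partial_\theta u^r,\\
\dv(u^z\Bu)+\partial_zP&=\Delta u^z .
\end{align*}
Averaging in $\theta$ and $z$, with $\gamma$ as in Lemma \ref{le:P},
gives
\[
\big(r^2\,\overline{v^rv^\theta}\big)'=(r^2a'-ra)',\qquad
\big(r\,\overline{v^rv^z}\big)'+\gamma r=(rb')' .
\]
Integrating from the axis, we obtain
\begin{equation}\label{mean}
\overline{v^rv^\theta}=a'-\frac ar,\qquad
\overline{v^rv^z}=b'-\frac{\gamma r}{2}.
\end{equation}
Let $G(R)=\int_{\Omega_R}|\Bv|^2\,d\Bx$. Integration of the second
identity over $R<r<2R$ shows that
\begin{equation}\label{gamma}
|\gamma|R^2\leq CM_R+CR^{-1}G(2R).
\end{equation}

\emph{Step 2. Saint-Venant type estimate.} Let $W=V-\overline V$. By
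\eqref{dV},
\[
\partial_zW=v^r,\qquad\partial_\theta W=\kappa v^r,\qquad
\partial_r(rW)=-(\kappa v^\theta+rv^z).
\]
Hence $\overline{W^2}\leq L^2\,\overline{|\Bv|^2}$, and
$|\nabla W|\leq C(|\Bv|+|W|)$ for $r\geq1$. This time we take
\[
\psi=\varphi_R'W,\qquad\Bw=\varphi_R\Bv-\psi\,\Be_z .
\]
The field $\Bw$ is periodic and divergence free, and
$\overline{\Bw}=0$. It is therefore orthogonal in $L^2(\Omega)$ to
$\nabla(P-\gamma z)$ and to the $z$-independent fields $\gamma\Be_z$,
$\Delta\overline{\Bu}$ and
$(\overline{\Bu}\cdot\nabla)\overline{\Bu}$. Testing \eqref{NS} with
$\Bw$ gives
\[
\int_\Omega\Big(\nabla\Bv:\nabla\Bw+(\Bu\cdot\nabla)\Bv\cdot\Bw
+(\Bv\cdot\nabla)\overline{\Bu}\cdot\Bw\Big)\,d\Bx=0 .
\]
Here
\[
(\Bv\cdot\nabla)\overline{\Bu}\cdot\Bw
=\varphi_R\Big(a'-\frac ar\Big)v^rv^\theta+\varphi_Rb'v^rv^z-b'\psi v^r,
\]
and $\overline{\psi v^r}=\varphi_R'\,\overline{W\partial_zW}=0$. Using
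\eqref{mean}, we arrive at
\begin{multline*}
\int_\Omega\varphi_R\Big(|\nabla\Bv|^2+\Big(a'-\frac ar\Big)^2
+(b')^2\Big)\,d\Bx
=\frac\gamma2\int_\Omega\varphi_R\,rb'\,d\Bx\\
+\int_{\OR}\Big(\nabla\psi\cdot\nabla v^z+\psi\,\Bu\cdot\nabla v^z
-\varphi_R'\,\Bv\cdot\partial_r\Bv
+\tfrac12\varphi_R'v^r|\Bv|^2\Big)\,d\Bx .
\end{multline*}
The first term on the right equals
$-\pi L\gamma\int_0^{2R}(r^2\varphi_R)'\,b\,dr$, so it is at most
$C|\gamma|R^2M_R$. By \eqref{cutoff}, the bounds on $W$, Young's
inequality and $M_R\leq R$, the second is at most
\[
\frac{CM_R}{R}\int_{\OR}\Big(\sqrt{\varphi_R}\,|\nabla\Bv|
\big(|\Bv|+|W|\big)+|\Bv|^2\Big)\,d\Bx
\leq\frac12\int_\Omega\varphi_R|\nabla\Bv|^2\,d\Bx
+\frac{CM_R}{R}\,G(2R).
\]
Since $G(R)\leq L^2\int_\Omega\varphi_R|\nabla\Bv|^2\,d\Bx$, it follows
that
\begin{equation}\label{G}
G(R)\leq\frac{CM_R}{R}\,G(2R)+C|\gamma|R^2M_R .
\end{equation}

\emph{Step 3. Iteration.} Insert \eqref{gamma} into \eqref{G}. As
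$M_R=o(R)$, for all large $R$ we have
\[
G(R)\leq\frac{CM_R}{R}\,G(2R)+CM_R^2\leq\frac1{32}\,G(2R)+R^2 .
\]
Therefore $G(R)\leq32^{-k}G(2^kR)+2R^2$ for every $k\geq1$. The trivial
bound $G(R)\leq CR^2M_R^2\leq CR^4$ shows that
$32^{-k}G(2^kR)\to0$ as $k\to\infty$, so $G(R)\leq2R^2$ for large $R$.
Letting $R\to\infty$ in \eqref{gamma} now gives $\gamma=0$.

Thus \eqref{G} reduces to $G(R)\leq\frac1{32}G(2R)$ for large $R$, and
the same iteration yields $G\equiv0$. Hence $\Bv\equiv0$. By
\eqref{mean}, both $b$ and $a/r$ are constant, and \eqref{sublinear}
forces $a\equiv0$. We conclude that $\Bu=(0,0,c)$.
\end{proof}

\end{document}
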